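# Robust Output Feedback Control of Coupled Linear Parabolic PIDEs with Arbitrarily Large Uncertainty

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper determines when a single linear time-invariant (LTI) controller can stabilize all coupled parabolic partial integro-differential equations (PIDEs) of Volterra-type whose convection, reaction, integral and boundary coefficients are known only up to a bound. The answer depends on the diffusion coefficients alone. On an interval, they must not cross. In higher dimensions, they must coincide and be constant on every cross-section. If this condition holds, then every uncertainty bound and every decay rate are attained by a finite-dimensional, decentralized boundary output feedback. If it fails, then the attainable robustness margin tends to zero as the decay rate grows. In dimension two and higher, this limitation persists under full state measurement. In particular, distinct constant diffusion coefficients allow unlimited robustness on an interval, but on no domain of higher dimension.

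**Index Terms**—Distributed-parameter systems, coupled PIDEs, boundary control, robust stabilization, fundamental limitations.

## I. Introduction

Boundary controllers for unstable parabolic systems can be designed systematically by *backstepping* [1]. For *coupled parabolic systems*, this was achieved for constant coefficients in [2] and for spatially-varying coefficients in [3]. Deutscher and Kerschbaum [4] solved the problem for PIDEs with distinct diffusion coefficients, and their work is the starting point of this paper. Output regulation and time-dependent coefficients followed in [5], [6], and higher-dimensional domains are discussed in [7]. Finite-dimensional output feedback designs are available in [8], [9].

All these controllers are computed from the coefficients of the plant. In applications such as tubular reactors, these result from a linearization and are poorly known. Small-gain arguments cover only a limited uncertainty, because boundary feedback cannot assign the gain from in-domain disturbances to the state [10]. Large uncertainty has therefore been handled by adaptation [11], [12] or by actuators spread over the domain [13]. The recent design [14] admits any Lipschitz constant, but it uses the known nonlinearity and in-domain sensors. High-gain feedback is robust for certain infinite-dimensional minimum-phase plants [15], but that theory does not cover the infinite relative degree of an anti-collocated measurement. Even for finite-dimensional plants, linear feedback need not suffice for a compact uncertainty set [16]. This raises the question of whether the coefficients must be known at all.

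The present paper answers this question for LTI controllers in every space dimension. Its main contribution is a necessary and sufficient *ordering condition* on the diffusion coefficients. Under this condition, one fixed controller assigns any decay rate to all plants below any given bound. No kernel equations are solved, and each input uses only the measurement of its own component. The plants may have convective couplings and couplings at the unactuated boundary, both of which were left open in [4]. Without the ordering, arbitrarily small integral terms defeat every controller of sufficiently high decay rate.

Several classical ideas are used. The design builds on high-gain loop shaping [17] and sequential loop closing [18]. Its analysis uses frequency-dependent scalings [19] in the form of exponential weights [20]. The impossibility proof uses the hyperbolic-metric approach to gain margins [21] and oscillating test functions of the kind known from inverse problems [22]. The new points are a staggering of the loops that gives all modes a common weight, and an iteration showing that an exchange in the order of the modes forces unbounded closed-loop gain.

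Section II states the problem and the main theorem. The controller is constructed in Section III. Section IV proves closed-loop stability and treats general domains. Necessity of the ordering is shown in Section V, and Section VI gives an example.

## II. Problem Formulation

Let $\Omega=(0,1)\times D\subset\mathbb R^d$ have the coordinates $(z,\xi)$, where $D\subset\mathbb R^{d-1}$ is a bounded Lipschitz domain. For $d=1$, the variable $\xi$ is omitted. Consider the *coupled parabolic PIDEs*

$$\partial_tx=\Lambda\Delta x+\Phi(z)\partial_zx+Ax+A_0\,x|_{z=0}+\mathcal Fx \tag{1a}$$

$$(\partial_zx-Q_0x)|_{z=0}=0,\qquad(\partial_zx-Q_1x)|_{z=1}=u \tag{1b}$$

$$y=x|_{z=0} \tag{1c}$$

with the state $x(z,\xi,t)\in\mathbb R^n$, the input $u$, the measurement $y$ and zero flux on $(0,1)\times\partial D$. The *Volterra term* is

$$(\mathcal Fx)(z,\xi)=\int_0^z\!\!\int_DF(z,\xi,\zeta,\eta)x(\zeta,\eta)\,\mathrm d\eta\,\mathrm d\zeta. \tag{2}$$

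The matrix $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$ is known, with positive $\lambda_i\in C^\infty(\bar\Omega)$. All other coefficients are unknown. The class $\mathcal P(M)$ consists of the plants whose real measurable matrices $A(z,\xi)$, $A_0(z,\xi)$, $Q_0(\xi)$, $Q_1(\xi)$ and $F$ have pointwise norm at most $M$, and for which

$$\|\Phi_{ii}\|_{C^1}\le M,\qquad|\Phi_{ij}|\le M|\lambda_i-\lambda_j|,\quad i\ne j. \tag{3}$$

*Remark 1:* For mutually different diffusion coefficients, (3) admits any bounded convective coupling. Unlike in [4], only Neumann and Robin boundary conditions (BCs) are considered. ◁

An *LTI controller* has a state $v$ in a real Hilbert space $V$, possibly trivial, and must yield a closed-loop $C_0$-semigroup on $(L_2(\Omega))^n\times V$. It is an *output feedback* if $u=-C(s)y$ with a transfer function $C$ that is bounded on some right half-plane. It *achieves the rate* $\mu$ on a set of plants if each closed loop satisfies

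$$\|(x,v)(t)\|\le\kappa\,\mathrm e^{-\mu t}\|(x,v)(0)\|,\quad t\ge0, \tag{4}$$

for some $\kappa\ge 1$.

The matrix $\Lambda$ is called *ordered* in the following two cases.

- $d=1$: after a renumbering, $\lambda_1(z)\ge\dots\ge\lambda_n(z)$ for all $z$.
- $d\ge2$: there is one function $\lambda$ with $\lambda_i(z,\xi)=\lambda(z)$ for all $i$, $z$ and $\xi$.

**Theorem 1 (Robust stabilizability).**

*(a) Let $\Lambda$ be ordered. For all $M,\mu>0$, there is a finite-dimensional, stable and strictly proper output feedback that achieves the rate $\mu$ on $\mathcal P(M)$, with one $\kappa$ for all plants. Each $u_i$ depends on $y_i$ only.*

*(b) Let $\Lambda$ be not ordered. For every $\varepsilon>0$, there is a $\mu$ such that no output feedback achieves the rate $\mu$ on $\mathcal P(\varepsilon)$. For $d\ge2$, no LTI controller does so, even if the whole state is measured and the whole boundary is actuated.*

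*Remark 2:* Part (b) also limits mere stabilization. Shifting $s$ by $\mu$ shows that the plants with the known reaction $A=\mu I$ and $|F|\le\varepsilon$ have no common exponentially stabilizing controller of the stated type. ◁

## III. Output Feedback Controller Design

In Sections III and IV-A, $\Lambda$ is ordered, so that $\lambda_i=\lambda_i(z)$. The notation $a\lesssim b$ means $a\le cb$ with $c$ depending only on $\Lambda$, $D$, $M$ and $\mu$.

### A. Selection of the Model System

Multiply all signals by $\mathrm e^{(\mu+1)t}$. This adds $(\mu+1)I$ to $A$, and it remains to achieve the growth bound $\kappa\mathrm e^t$. Accordingly, let $s\in\mathbb H=\{\operatorname{Re}s\ge1\}$.

Next, replace $x_i$ by $x_i\exp\int_0^z\Phi_{ii}/(2\lambda_i)$. This removes the diagonal of $\Phi$ and leaves $y$ unchanged. It preserves (1) and (3) with a larger bound, except that $u_i$ is multiplied by an unknown gain $b_i\in[1/\bar b,\bar b]$ with known $\bar b$. For $d\ge2$, one now has $\Phi=0$.

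Expand each $x_i$ in the orthonormal Neumann eigenfunctions of $-\Delta_\xi$ on $D$. A *mode* $\alpha$ consists of a component and an eigenfunction. It has a diffusion coefficient $\lambda_\alpha$, a gain $b_\alpha$ and a transverse eigenvalue $\nu_\alpha\ge0$. For $d=1$, set $\alpha=i$ and $\nu_\alpha=0$. For $d\ge2$, number the modes by increasing $\nu_\alpha$. Define

$$w_\alpha(z,s)=\sqrt{s/\lambda_\alpha(z)+\nu_\alpha},\qquad\rho_\alpha=\operatorname{Re}w_\alpha. \tag{5}$$

The ordering of $\Lambda$ implies

$$\rho_1(z,s)\le\rho_2(z,s)\le\cdots\quad\text{for all }z\text{ and }s. \tag{6}$$

Drop the index $\alpha$ for the moment. Since $|s/\lambda|\le|w|^2$, the quotients $w'/w$ and $w''/w$ are bounded uniformly in $\alpha$ and $s$. The same then holds for $q=w^{1/2}(w^{-1/2})''$. Moreover, $|w(z)|$ and $\rho(z)$ are uniformly comparable to $\rho(0)\gtrsim1$.

Each mode receives a scalar controller $u_\alpha=-C_\alpha(s)y_\alpha$. With $\mathcal Bh=h'+\frac{w'}{2w}h$, its *model system* is

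$$\begin{gathered}-h''+(w^2+q)h=f,\\ \mathcal Bh(0)=-f_0,\qquad\mathcal Bh(1)=-bCh(0)+f_1.\end{gathered} \tag{7}$$

The homogeneous equation has the exact solutions $w^{-1/2}\mathrm e^{\pm\vartheta}$, where $\vartheta(z)=\int_0^zw$. With $z_-=\min(z,\zeta)$ and $z_+=\max(z,\zeta)$, introduce

$$\begin{aligned}g^N(z,\zeta)&=\frac{\cosh\vartheta(z_-)\,\cosh(\vartheta(1)-\vartheta(z_+))}{\sqrt{w(z)w(\zeta)}\,\sinh\vartheta(1)},\\ g^V(z,\zeta)&=-\frac{\sinh(\vartheta(z)-\vartheta(\zeta))}{\sqrt{w(z)w(\zeta)}}\,1_{\{\zeta<z\}}.\end{aligned} \tag{8}$$

These are the open-loop Green's function and the Volterra Green's function. Furthermore, let

$$P=b\,g^N(0,1),\qquad T=\frac{CP}{1+CP}. \tag{9}$$

If $1+CP\ne0$, then (7) has the unique solution $h=\int g(\cdot,\zeta)\,(f\,\mathrm d\zeta+f_0\delta_0+f_1\delta_1)$ with

$$g=(1-T)g^N+Tg^V. \tag{10}$$

This is verified by substitution, using $g^V(0,\zeta)=0$ and $\mathcal Bg^V(1,\zeta)=-g^N(0,\zeta)/g^N(0,1)$ for $\zeta<1$. From (8), one obtains

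$$\begin{gathered}\rho(0)|g^N|+|\partial_zg^N|\lesssim\mathrm e^{-|\int_\zeta^z\rho|},\qquad|P|\lesssim\rho(0)^{-1}\mathrm e^{-\int_0^1\rho},\\ |g^V|\lesssim\min\{z-\zeta,\rho(0)^{-1}\}\,\mathrm e^{\int_\zeta^z\rho},\qquad|\partial_zg^V|\lesssim\mathrm e^{\int_\zeta^z\rho},\end{gathered} \tag{11}$$

where the second line refers to $\zeta<z$.

### B. Design of a Single Loop

**Lemma 1.** *For every mode and all $R,K>0$, there is a real polynomial $C$ in $1/s$ without constant term such that, for all $b\in[1/\bar b,\bar b]$,*

$$|1+CP|\ge\tfrac12\ \text{ on }\mathbb H,\qquad|1+CP|\ge K\ \text{ for }s\in\mathbb H,\ |s|\le R. \tag{12}$$

*Proof:* For $r>0$, let $\omega=(s/r)^{2/3}$, so that $|\arg\omega|\le\pi/3$, and set

$$C^\infty(s)=\frac1{8\bar b\,g^N(0,1)}\,\frac{\mathrm e^{-\omega}}\omega. \tag{13}$$

Then $C^\infty P=\frac b{8\bar b}\mathrm e^{-\omega}/\omega$. For $|\omega|\le\frac12$, its argument has modulus at most $\pi/3+\frac12<\pi/2$. For $|\omega|\ge\frac12$, its modulus is at most $\frac14$. Hence $|1+C^\infty P|\ge\frac34$. For large $r$, one also has $|1+C^\infty P|\ge K+1$ on $|s|\le R$.

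The function $1/g^N(0,1)$ is holomorphic and grows at most like $\mathrm e^{c|s|^{1/2}}$, whereas $\operatorname{Re}\omega\ge|\omega|/2$. Thus $C^\infty\to0$ at infinity. As a function of $1/s$, it is therefore continuous on a closed disk, holomorphic inside, real on the real axis and zero at $0$. Consequently, it is a uniform limit of real polynomials vanishing at $0$. Since $P$ is bounded, a close enough approximation satisfies (12). ∎

### C. Staggering of the Loops

Let $\tau\ge1$ be a design parameter. For $d\ge2$, choose $N$ with $\nu_{N+1}\ge\tau^2$. For $d=1$, let $N=n$ and define $\rho_{N+1}=\rho_n+\tau$. In both cases, $\rho_{N+1}\ge\tau$. The modes $\alpha>N$ are left uncontrolled, i.e., $C_\alpha=0$.

Choose $R_{N+1}$ such that $\rho_1\ge\tau$ for $|s|\ge R_{N+1}$. Then proceed through $\alpha=N,\dots,1$. By Lemma 1, select $C_\alpha$ such that $|1+C_\alpha P_\alpha|\ge\frac12$ and

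$$|1-T_\alpha|\le\tau^{-1}\mathrm e^{-\int_0^1\rho_{N+1}}\quad\text{for }|s|\le R_{\alpha+1}. \tag{14}$$

Afterwards, select $R_\alpha>R_{\alpha+1}$ such that $|C_\alpha|\le1$ for $|s|\ge R_\alpha$. Each $C_\alpha$ is realized by a chain of integrators. In the original variables, all controller poles lie at $-\mu-1$.

For $s\in\mathbb H$, define $\beta=N+1$ if $|s|\le R_{N+1}$. Otherwise, let $\beta$ be the smallest index with $R_{\beta+1}<|s|$. Then $\rho_\beta\ge\tau$. Introduce

$$W(z)=\mathrm e^{\int_0^z\rho_\beta},\qquad E_\alpha(z,\zeta)=\mathrm e^{-|\int_\zeta^z(\rho_\alpha-\rho_\beta)|}.$$

**Lemma 2.** *For all modes and all $s\in\mathbb H$, with constants independent of $\tau$,*

$$|g_\alpha(z,\zeta)|\lesssim\frac1\tau\frac{W(z)}{W(\zeta)},\qquad|\partial_zg_\alpha(z,\zeta)|\lesssim\Big(E_\alpha(z,\zeta)+\frac1\tau\Big)\frac{W(z)}{W(\zeta)}. \tag{15}$$

*Proof:* One has $|1-T_\alpha|\le2$ and $|T_\alpha|\le3$. The two terms in (10) are treated separately.

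For $\alpha\ge\beta$, the kernel $g_\alpha^N$ satisfies (15) by (11) and $\rho_\alpha\ge\rho_\beta\ge\tau$. For $\alpha<\beta$, one has $|s|\le R_{\alpha+1}$. Then (14) gives $|1-T_\alpha|\le1/(\tau W(1))$, so that $(1-T_\alpha)g^N_\alpha$ satisfies (15).

For $\alpha\le\beta$ and $\zeta<z$, (6) gives $\mathrm e^{\int_\zeta^z\rho_\alpha}=E_\alpha W(z)/W(\zeta)$. This proves the bound on $\partial_zg^V_\alpha$. If $\max_z\rho_\alpha\le\tau/2$, then $(z-\zeta)E_\alpha\lesssim1/\tau$. Otherwise, $\rho_\alpha(0)\gtrsim\tau$. In either case, (11) proves the bound on $g^V_\alpha$.

For $\alpha>\beta$, one has $|C_\alpha|\le1$ and thus $|T_\alpha|\lesssim\tau^{-1}\mathrm e^{-\int_0^1\rho_\alpha}$. Hence $T_\alpha g^V_\alpha$ and its derivative are $O(1/\tau)$. They vanish for $z<\zeta$, and $W$ is increasing, which completes the proof. ∎

## IV. Closed-Loop Stability

### A. Proof of Theorem 1(a)

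The closed loop is defined by a sesquilinear form on $(H^1(\Omega))^n\times V$. By the trace inequality, all terms other than the principal part have form bound zero, uniformly on $\mathcal P(M)$. Thus the generator $\mathcal A$ has a compact resolvent and is uniformly sectorial [23, Ch. VI]. In particular, its resolvent is uniformly $O(1/|s|)$ for large $|s|$ in a sector of half-angle greater than $\pi/2$.

It therefore suffices to bound the resolvent uniformly on bounded subsets of $\mathbb H$. The inverse Laplace integral along a segment of $\operatorname{Re}s=1$, continued by two rays in that sector, then gives the growth bound $\kappa\mathrm e^t$. By the Fredholm alternative, an a priori estimate is enough.

Let $(s-\mathcal A)(x,v)=(x^0,v^0)$. Denote by $|\cdot|$ the norm of $(L_2(D))^n$, and put $X_0=\max_z|x(z)|/W(z)$. This is finite because $x\in H^1$. Every mode solves a system (7), so that

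$$x=\mathcal G(f+\Psi\partial_zx),\qquad\Psi=\Lambda^{-1}\Phi, \tag{16}$$

where $\mathcal G$ has the kernel $\operatorname{diag}(g_\alpha)$. The measure $f$ collects the data, the terms with $A$, $A_0$, $F$, $Q_0$ and $Q_1$, and the bounded corrections $q_\alpha$ and $w_\alpha'/(2w_\alpha)$. In each of these terms, the value at $z$ depends only on $x(\zeta)$ with $\zeta\le z$. Since $W\ge1$ is increasing, it follows that

$$\|f\|_W:=\int_{[0,1]}\frac{|f|(\mathrm d\zeta)}{W(\zeta)}\lesssim X_0+c_0\|(x^0,v^0)\|.$$

Here $c_0$ depends on the controller, but not on the plant. If $\Phi=0$, then (15) and (16) give $X_0\lesssim\|f\|_W/\tau$.

If $\Phi\ne0$, then $d=1$, and

$$|\Psi_{ij}|\lesssim\tau^{-1}\big(|\rho_i-\rho_\beta|+|\rho_j-\rho_\beta|\big). \tag{17}$$

For $\beta\le n$, this follows from (3) and $\operatorname{Re}\sqrt s\gtrsim\tau$. For $\beta=n+1$, it follows from $|\rho_i-\rho_\beta|\ge\tau$. By (6), $\rho_i-\rho_\beta$ does not change sign, so that $\int_0^1|\rho_i-\rho_\beta|(\zeta)E_i(z,\zeta)\,\mathrm d\zeta\le2$.

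Let $\mathcal G'$ have the kernel $\operatorname{diag}(\partial_zg_\alpha)$. By (15) and (17), the kernel of $\mathcal G'\Psi\mathcal G'$ is $O(\tau^{-1}W(z)/W(\zeta))$. Differentiating (16) and substituting once gives

$$\partial_zx=\mathcal G'f+\mathcal G'\Psi\mathcal G'(f+\Psi\partial_zx).$$

Hence $X_1=\max_z|\partial_zx|/W$ satisfies $X_1\lesssim\|f\|_W+X_1/\tau$. For large $\tau$, this yields $X_1\lesssim\|f\|_W$, and (16) again gives $X_0\lesssim\|f\|_W/\tau$.

None of the implied constants depends on $\tau$. Fixing $\tau$ large thus results in $X_0\lesssim c_0\|(x^0,v^0)\|$. This bounds $x$, and then $v$, uniformly on bounded subsets of $\mathbb H$. ∎

### B. General Domains

Let $d\ge2$, and let $\Omega'$ be any bounded Lipschitz domain. After scaling, its closure lies in a cylinder $\Omega$. Consider

$$\partial_tx=\Lambda\Delta x+Ax+\mathcal Fx\ \text{ in }\Omega',\qquad\partial_{\mathbf n}x=u,\quad y=x\ \text{ on }\partial\Omega', \tag{18}$$

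where $A$ and $F$ are bounded by $M$ and are extended by zero.

**Theorem 2 (General domains).** *A finite-dimensional output feedback achieving the rate $\mu$ for all plants (18) exists for all $M$ and $\mu$ if and only if $\Lambda$ is ordered in $\Omega'$.*

*Proof:* Necessity follows from Theorem 3 below. Sufficiency uses a domain extension (cf. [7]). Extend $\lambda$ smoothly and positively to $[0,1]$. Shift $s$ as before, and let $\mathcal V=A+(\mu+1)I+\mathcal F$ on $\Omega'$.

Take a controller from Theorem 1(a) for the cylinder with the bound $M+\mu+1$. Let $G_{\mathcal V}(s)$ be its closed-loop map from sources in $\Omega'$ to $x|_{\Omega'}$, and let $G$ be this map for $\mathcal V=0$. Then $(I-\mathcal VG)^{-1}=I+\mathcal VG_{\mathcal V}$ is uniformly bounded on $\mathbb H$. It suffices to find a controller for (18) whose closed loop for $\mathcal V=0$ has no spectrum in $\mathbb H$ and whose source-to-state map is uniformly close to $G$. The proof is then completed as in Section IV-A.

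For $\mathcal V=0$, write the open loop (18) with a source $f$ as $x=G^Nf+\mathcal Nu$, and let $\gamma$ be the trace on $\partial\Omega'$. The claim is that

$$G=G^N+\mathcal NK\gamma G^N \tag{19}$$

with a real, holomorphic and polynomially bounded $K(s):H^{1/2}\to H^{-1/2}$.

To see this, continue $G^Nf$ to $\Omega$ by a fixed bounded extension of its trace that vanishes near $\partial\Omega$. The resulting function is the closed-loop response of the cylinder to $f+e$. Here $e\in(H^1)^*$ vanishes in $\Omega'$, is affine in $s$ and depends only on $\gamma G^Nf$. The response $h$ to $e$ solves the homogeneous equation in $\Omega'$, so that $h|_{\Omega'}=\mathcal N\partial_{\mathbf n}h$. This gives (19) with $K\gamma G^Nf=-\partial_{\mathbf n}h$.

Since $G-G^N\to0$ at infinity, replacing $K$ by $(1+s/r)^{-m}K$ with large $m$ and then large $r$ makes $K$ vanish at infinity, and changes (19) arbitrarily little.

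Next, let $\Pi$ project onto finitely many elements of a real orthonormal basis of $(L_2(\partial\Omega'))^n$ that is also an orthogonal basis of $H^{1/2}$. The operators $\mathcal N:H^{-1/2}\to L_2$ and $\gamma G^N:L_2\to H^{1/2}$ are compact, and they are bounded uniformly on $\mathbb H$. Hence $K$ may also be replaced by $\Pi K\Pi$ for $\Pi$ of high rank.

Finally, approximate the matrices $\Pi K\Pi$ and $P=\Pi\gamma\mathcal N\Pi$, which vanish at infinity, by polynomials $\tilde K$ and $\tilde P$ in $1/s$ as in Lemma 1. The controller $u=\tilde K(\Pi y-\tilde Pu)$ yields

$$u=\big(I-\tilde K(P-\tilde P)\big)^{-1}\tilde K\Pi\gamma G^Nf.$$

None of the three interconnected blocks has spectrum in $\mathbb H$, and the return difference is close to $I$. This controller therefore has the required properties. ∎

## V. Necessity of the Ordering

Only the coefficient $F$ is varied in this section, and all other uncertain coefficients are zero. If $\Lambda$ is not ordered and $d\ge2$, then there are an open interval $I$, open balls $Y_1,Y_2$ and indices $i_1,i_2$ such that $Z=I\times(Y_1\cup Y_2)$ has its closure in the spatial domain, and

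$$\ell_1:=\sup_{I\times Y_1}1/\lambda_{i_1}\;<\;\ell_2:=\inf_{I\times Y_2}1/\lambda_{i_2}. \tag{20}$$

**Theorem 3 (Local obstruction).** *Assume (20). For every $\varepsilon>0$, there is a $\mu$ such that no LTI controller acting outside $Z$ achieves the rate $\mu$ for all Volterra kernels of rank at most two that are supported in $Z\times Z$ and satisfy $|F|\le\varepsilon$.*

This implies Theorem 1(b) for $d\ge2$. If two diffusion coefficients differ at a point, then $Z$ can be an arbitrarily small neighborhood of that point.

### A. Consequences of Robust Stability

This subsection also covers $d=1$, with $Z=(0,1)$. Suppose that a controller achieves the rate $\mu\ge1$ for all kernels in Theorem 3. Let $\mathcal A$ be the closed-loop generator for $F=0$, so that the other generators are $\mathcal A+\mathcal F$. From now on, the constants in $\lesssim$ may depend on $\varepsilon$, but not on the controller or on $\mu$.

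Let $e_i$ be the $i$-th unit vector. For scalar $f$, let $G_i(s)f$ be the component $x_i$ of $(s-\mathcal A)^{-1}(\lambda_ife_i,0)$. It is holomorphic for $\operatorname{Re}s>-\mu$, real for real $s$, and satisfies

$$L_iG_if=f\ \text{ in }Z,\qquad L_i=s/\lambda_i-\Delta. \tag{21}$$

Let $Z_p=Z\cap\{z<p\}$, and let $\|\cdot\|_p$ be the norm of $L_1(Z_p)$. A *source at $p$* is a real function with $|f|\le1$ that vanishes outside $Z\setminus Z_p$.

**Lemma 3.** *Let $f$ and $\tilde f$ be sources at $p$ and $q$, respectively. Then*

$$\|G_i(s)f\|_p\lesssim1,\qquad|\arg(s+\mu)|\le\pi/4, \tag{22a}$$

$$\|G_i(s)f\|_q\,\|G_j(s)\tilde f\|_p\lesssim1,\qquad s\ge0, \tag{22b}$$

$$\Big|\int h\,G_i(s)f\Big|\lesssim\frac{1+s}\mu\|h\|_{C^2},\qquad s\ge0,\ h\in C_c^2(Z_p). \tag{22c}$$

*Proof:* Let $f_1$ and $f_2$ be vector-valued sources at $p$ and $q$. Let $h_1$ and $h_2$ be real, bounded by one and supported in $Z_p$ and $Z_q$. For real $t_a$ with $|t_1|+|t_2|\le\varepsilon$, the kernel $F=t_1f_1h_1^\top+t_2f_2h_2^\top$ is admissible.

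Let $m_{ab}(s)=\int h_a^\top x$, where $(x,v)=(s-\mathcal A)^{-1}(f_b,0)$. A null vector $c\ne0$ of $I-\operatorname{diag}(t_1,t_2)m(s)$ would yield the eigenvector $(s-\mathcal A)^{-1}(c_1f_1+c_2f_2,0)$ of $\mathcal A+\mathcal F$. Hence

$$1-t_1m_{11}-t_2m_{22}+t_1t_2\det m\ne0,\qquad\operatorname{Re}s>-\mu.$$

For real $s$, this expression is positive by continuity in $(t_1,t_2)$. Thus $|m_{aa}|<1/\varepsilon$. Adding its values at $\pm(t_1,t_2)$ gives $|\det m|<4/\varepsilon^2$. Therefore $|m_{12}m_{21}|\le5/\varepsilon^2$, and taking suprema over $h_1$ and $h_2$ proves (22b).

The function $\varepsilon m_{11}/2$ maps $\operatorname{Re}s>-\mu$ into $\mathbb C\setminus\{t\in\mathbb R:|t|\ge1\}$, and it maps real $s$ into $[-\frac12,\frac12]$. The sector in (22a) lies within a fixed hyperbolic distance of the real axis. By the Schwarz–Pick lemma, its image lies in a fixed compact set. This proves (22a).

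Cauchy's estimate now gives $\|\partial_sG_if\|_p\lesssim1/\mu$ for $s\ge0$. By (21), $\int L_i(\lambda_ih)\,G_if=0$ for all $s$. Differentiating this identity in $s$ proves (22c). ∎

### B. Local Sensitivity Functions

Let $d\ge2$. Fix a *channel* $(i,Y)\in\{(i_1,Y_1),(i_2,Y_2)\}$ and a nonzero $a_0\in C_c^\infty(Y)$ with $0\le a_0\le1$. Also fix $J\in\mathbb N$ and a compact subset $\mathcal K$ of the sector $|\arg\sigma|<\pi/4$. The constants may now depend on these choices. Let $k$ be large, let $p$ lie in the middle half of $I$, and let $s\in k^2\mathcal K$. Put

$$t=k(z-p),\qquad w(\xi)=\sqrt{k^2+s/\lambda_i(p,\xi)},$$

$$\Theta=\mathrm e^{\mathrm ik\xi_1}\mathrm e^{-w(z-p)}\sum_{j=0}^{J+2}k^{-j}a_j(t,\xi). \tag{23}$$

Conjugate $k^{-2}L_i$ with the two exponentials, and expand $1/\lambda_i$ in $t/k$. The leading operator is $2(w/k)\partial_t-\partial_t^2$. The higher-order terms are differential operators in $\xi$ whose coefficients are polynomials in $t$.

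The leading operator maps the polynomials in $t$ that vanish at $0$ bijectively onto all polynomials. Hence $a_1,\dots,a_{J+2}$ can be chosen recursively to cancel the orders $k^{-1},\dots,k^{-J-2}$. They are polynomial in $t$, holomorphic in $s/k^2$ and supported where $\xi\in\operatorname{supp}a_0$. For $|t|\le(\log k)^2$, this gives

$$|\Theta|+k^{-1}|\partial_z\Theta|+k^J|L_i\Theta|\lesssim|\mathrm e^{-w(z-p)}|. \tag{24}$$

Choose $c\in(0,1]$ with $|\mathrm e^{-wt/k}-1|\le\frac12$ for $0\le t\le c$. Define the source $f=a_0(\xi)\cos(k\xi_1)1_{\{0\le t\le c\}}$. Then $\operatorname{Re}\int\Theta f\gtrsim1/k$.

Let $\chi$ be smooth, equal to $0$ on $(-\infty,-2]$ and equal to $1$ on $[-1,\infty)$. With $\chi_p(z)=\chi(k(z-p))$, the *local sensitivity functions* are

$$S(s)=\frac{\int([L_i,\chi_p]\Theta)\,G_if}{\int\Theta f},\qquad T=1-S. \tag{25}$$

They are holomorphic in $s$. The commutator is $O(k^2)$ and supported in $Z_p$, so that (22a) gives

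$$|S|+|T|\lesssim k^3. \tag{26}$$

Testing (21) with $(\chi_a-\chi_b)\Theta$ yields

$$\int(\chi_a-\chi_b)\Theta f=\int\big([L_i,\chi_a]\Theta-[L_i,\chi_b]\Theta+(\chi_a-\chi_b)L_i\Theta\big)G_if. \tag{27}$$

For real $s$, let $w^-$ and $w^+$ be the infimum and supremum of $w$ on $Y$. Let $3\le k\delta\le\frac12(\log k)^2$. For $(a,b)=(p,p+\delta)$, the left side of (27) is $\int\Theta f$. For $(a,b)=(p-\delta,p)$, it is zero. With (24) and (22a), these two choices give

$$|T|\lesssim\big(k^3\mathrm e^{-w^-\delta}+k^{1-J}\big)\|G_if\|_{p+\delta}, \tag{28a}$$

$$|S|\lesssim\mathrm e^{w^+\delta}\big(k^3\|G_if\|_{p-\delta}+k^{1-J}\big). \tag{28b}$$

The following lemma transfers such estimates between frequencies. It is proved in the appendix.

**Lemma 4.** *Let $U\subset\mathbb C$ be a bounded domain, let $\mathcal J\subset U$ be a compact real interval of positive length, and let $a,b\in U$. There is a $\theta\in(0,1]$ such that*

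$$|\varphi_1(a)\varphi_2(b)|\le\max_{\mathcal J}|\varphi_1\varphi_2|^\theta$$

*for all holomorphic functions $\varphi_1,\varphi_2$ on $U$ that are bounded by one.*

### C. Proof of Theorem 3

The proof alternates between the two channels while the wave number $k$ increases. With $\lambda_{\min}$ denoting the minimum of all diffusion coefficients, define the $m$-th step as follows.

| $m$ | channel | $k_{m+1}$ | $\mathcal J_m$ |
|---|---|---|---|
| even | $(i_2,Y_2)$ | $4k_m$ | $[16,32]/(\ell_2-\ell_1)$ |
| odd | $(i_1,Y_1)$ | $k_m/2$ | $[\frac18,\frac14]\,\lambda_{\min}$ |

Let $p_0$ be the midpoint of $I$, and set $p_{m+1}=p_m+\delta_m$ with $\delta_m=B\log k_m/k_m$. The constant $B$ is fixed below. Since $k_{m+2}=2k_m$, all $p_m$ lie in the middle half of $I$ if $k_0$ is large. The index $m$ marks the objects of Section V-B for these data, and $G_m$ is the operator $G_i$ of the $m$-th channel.

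For $s\in k_m^2\mathcal J_m$, (20) and the table give $(w_m^-)^2-(w_{m+1}^+)^2\ge k_m^2/2$. Hence there are constants $0<c_1\le1\le c_2$, independent of $B$, $J$ and $k_0$, with

$$w_{m+1}^++c_1k_m\le w_m^-\le c_2k_m. \tag{29}$$

Choose a bounded domain $U$ with closure in the sector $|\arg\sigma|<\pi/4$ that contains $\frac14$, $1$, $16$, $\mathcal J_0$ and $\mathcal J_1$. Let $\mathcal K=\bar U\cup\frac1{16}\bar U\cup4\bar U$. Let $\theta$ be a common exponent in Lemma 4 for $\mathcal J=\mathcal J_m$, $a=1$ and $b=k_{m+1}^2/k_m^2$. Now fix $B=7/(\theta c_1)\ge7$ and $J\ge3c_2B$.

For $s\in k_m^2\mathcal J_m$, (28) and (29) give

$$\begin{aligned}|T_m|&\lesssim k_m^3\,\mathrm e^{-w_m^-\delta_m}\|G_mf_m\|_{p_{m+1}},\\ |S_{m+1}|&\lesssim k_m^3\,\mathrm e^{w_{m+1}^+\delta_m}\|G_{m+1}f_{m+1}\|_{p_m}+k_m^{1-2c_2B}.\end{aligned}$$

Multiply these bounds. Use (22b) for the first resulting term and (26) for the second. This gives $|T_mS_{m+1}|\lesssim k_m^{6-c_1B}$ on $k_m^2\mathcal J_m$. Applying Lemma 4 to $T_m(k_m^2\sigma)$ and $S_{m+1}(k_m^2\sigma)$, normalized by (26), results in

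$$|T_m(k_m^2)\,S_{m+1}(k_{m+1}^2)|\lesssim k_m^{6-\theta c_1B}=k_m^{-1}. \tag{30}$$

Fix $k_0$ so large that the left side is at most $\frac14$ for all $m$. This choice is independent of the controller and of $\mu$.

By (22c), $|S_0(k_0^2)|\le\frac12$ once $\mu$ exceeds a bound that is also independent of the controller. If $|S_m(k_m^2)|\le\frac12$, then $|T_m(k_m^2)|\ge\frac12$, and (30) gives $|S_{m+1}(k_{m+1}^2)|\le\frac12$. By induction, $|T_m(k_m^2)|\ge\frac12$ for all $m$.

On the other hand, $w_m^-\ge k_m$, so that (28a) yields

$$|T_m(k_m^2)|\lesssim k_m^{3-B}\,\|G_m(k_m^2)f_m\|_{L_1(Z)}.$$

The resolvent of $\mathcal A$ is bounded on $s\ge0$. The right side therefore tends to zero, which is a contradiction. ∎

### D. Proof of Theorem 1(b) for $d=1$

After a renumbering, $\lambda_1-\lambda_2$ takes both signs. Suppose that an output feedback achieves the rate $\mu$ on $\mathcal P(\varepsilon)$.

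For $s=k^2\ge1$, let $\psi_i$ solve $L_i\psi_i=0$ with $\psi_i(1)=1$ and $\psi_i'(1)=0$. By the Liouville–Green estimates [24, Ch. 6], $\psi_i(z)$ is uniformly comparable to $\exp(k\int_z^1\lambda_i^{-1/2})$, and $|\psi_i'|\lesssim k\psi_i$. Define $S_i$ and $T_i$ by (25) with $\Theta=\psi_i/\psi_i(p)$ and $f=1_{[p,p+1/k]}$.

These functions do not depend on $p$. Indeed, for any nonzero source $f\ge0$ at $p$, integration by parts gives

$$S_i=1+\frac{u_i}{\int\psi_if},\qquad y=P\Big(u+e_i\int\psi_if\Big),$$

where $P=\operatorname{diag}(-1/\psi_j'(0))$ tends to zero as $s\to\infty$. For large $s$, the feedback $u=-Cy$ thus yields $S_i=[(I+CP)^{-1}]_{ii}$. For fixed $f$ and a fixed cutoff, (25) is real-analytic in $s>0$. Hence $S_i$ is a single real-analytic function, independent of $p$ and $f$, and $S_i(s)\to1$ as $s\to\infty$.

Let $\lambda_i<\lambda_j$ on $[p,q]\subset(0,1)$. Since now $L_i\Theta=0$, (27) gives, for large $k$,

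$$|T_i|\lesssim k^3\mathrm e^{-k\int_p^q\lambda_i^{-1/2}}\|G_if\|_q,\qquad|S_j|\lesssim k^3\mathrm e^{k\int_p^q\lambda_j^{-1/2}}\|G_j\tilde f\|_p,$$

with $\tilde f=1_{[q,q+1/k]}$. Such an interval exists for both $(i,j)=(1,2)$ and $(2,1)$. Therefore (22b) implies $|T_1S_2|+|T_2S_1|\lesssim k^6\mathrm e^{-ck}$ for some $c>0$. By (26) and the identity

$$T_1S_1=T_1S_2-T_1(T_1S_2-T_2S_1),$$

one obtains $|T_1S_1|<\frac14$ for all $k\ge k_0$, with $k_0$ independent of the controller and of $\mu$. Consequently, $S_1(s)\ne\frac12$ for $s\ge k_0^2$. For large $\mu$, however, (22c) gives $S_1(k_0^2)<\frac12$, whereas $S_1(s)\to1$. This contradicts the continuity of $S_1$. ∎

## VI. Example

Consider two species with constant diffusion coefficients $\lambda_1>\lambda_2$ and no convection. On an interval, (13) becomes

$$C_i^\infty(s)=\frac18\sqrt{\frac s{\lambda_i}}\,\sinh\sqrt{\frac s{\lambda_i}}\;\frac{\mathrm e^{-\omega_i}}{\omega_i},\qquad\omega_i=(s/r_i)^{2/3},$$

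in the shifted variable $s$. The loop of the slower species is designed first, and the other loop receives a larger bandwidth $r_1$. Rational approximations of these two filters assign the rate $\mu$ for all couplings below the chosen bound.

On a rectangle of any width, the same species have modes with the spatial rates $\sqrt{k^2+s/\lambda_2}$ and $\sqrt{16k^2+s/\lambda_1}$. These exchange their order at $s=15k^2/(\lambda_2^{-1}-\lambda_1^{-1})$, so that (6) fails. By Theorem 3, no other LTI design avoids the resulting limitation, however close $\lambda_1$ and $\lambda_2$ are. For $\lambda_1=\lambda_2$, the limitation disappears.

Finally, let $d=1$ and $\lambda_1=1$. The coefficient $\lambda_2(z)=1-(z-\frac12)^2$ touches $\lambda_1$ and allows unlimited robustness. The coefficient $\lambda_2(z)=\frac12+z$ crosses it and does not.

## VII. Concluding Remarks

The order and the gain of the controllers have not been estimated, and the construction makes them large. Reducing them is the main step towards applications. The impossibility results use the integral term, although with arbitrarily small amplitude and, for distinct diffusion coefficients in $d\ge2$, arbitrarily short range. Whether they persist when only the local reaction matrix is uncertain is not settled here. They also do not apply to time-varying or nonlinear controllers.

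## Appendix

*Proof of Lemma 4.* By shrinking $\mathcal J$, assume that $a$ and $b$ lie in the domain $U'=U\setminus\mathcal J$. Assume also that $\varphi_1\varphi_2\not\equiv0$. Let $h_j\le0$ be the least harmonic majorant of $\log|\varphi_j|$ in $U'$. It is the limit of the Poisson integrals of $\log|\varphi_j|$ over an exhaustion of $U'$. Hence $h_1+h_2$ is the least harmonic majorant of $\log|\varphi_1\varphi_2|$.

Let $\omega>0$ be the harmonic measure of $\mathcal J$ in $U'$. The two-constants theorem [25, Ch. 4] gives $h_1+h_2\le\omega\log\max_{\mathcal J}|\varphi_1\varphi_2|$. By Harnack's inequality, $h_2(b)\le c\,h_2(a)$ with $c\in(0,1]$ depending only on $U'$, $a$ and $b$. Therefore

$$\log|\varphi_1(a)\varphi_2(b)|\le c\,(h_1+h_2)(a)\le c\,\omega(a)\log\max_{\mathcal J}|\varphi_1\varphi_2|,$$

and one can take $\theta=c\,\omega(a)$. ∎
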